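\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand\F{\ensuremath{\mathcal{F}}}
\newcommand\C{\ensuremath{\mathcal{C}}}
\newcommand\SORD{\hbox{\sc SOrd}}

\begin{document}

\title{Ordering many graphs at once without forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hell, Mohar and Rafiey proved that, for every set $\F$ of three-vertex patterns, one can decide in time $O(n^3)$ whether a graph has an $\F$-free vertex ordering. The only obstruction is a circuit in a strong component of a constraint digraph. We ask for one ordering that serves $r$ graphs on a common vertex set, each with its own set of patterns, and that extends a given partial order. Suppose that each set contains a pattern with one edge and a pattern with two edges, as 196 of the 256 sets do. We show that the characterization then holds for every $r$, that circuits of length two suffice, and that the partial order contributes just one further obstruction. The ordering can be found in time $O(rn^2)$.

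We also prove that, for every collection of allowed sets of patterns with one or two edges, the problem is either polynomial or NP-complete, and we say which. For symmetric matrices, which include graphs as the $0/1$ case, the ordering problem is polynomial for 254 sets of patterns and NP-complete for the other two.
\end{abstract}

\section{Problem definition and motivation}

A {\em pattern} is a graph on $\{1,2,3\}$, written as its set of edges, and $\F_3$ is the set of all eight patterns. A triple $(v_1,v_2,v_3)$ of distinct vertices of a graph $H$ {\em induces} the pattern $\{ij : v_iv_j\in E(H)\}$. For $\F\subseteq\F_3$, a linear ordering of $V(H)$ is {\em $\F$-free} if no triple $v_1<v_2<v_3$ induces a pattern of $\F$.

An instance of the {\em simultaneous ordering problem} $\SORD$ consists of graphs $H_1,\dots,H_r$ on the same set $V$ of $n$ vertices, sets $\F_1,\dots,\F_r\subseteq\F_3$, and a set $P$ of ordered pairs of distinct vertices. A {\em solution} is an ordering of $V$ that is $\F_i$-free for $H_i$ for every $i$, and has $x<y$ for every $(x,y)\in P$.

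The case $r=1$, $P=\emptyset$ covers the recognition of interval, split, permutation, chordal and comparability graphs \cite{dama}. Hell, Mohar and Rafiey \cite{hmr} solved it for all sets of patterns, with one $O(n^3)$ algorithm and one kind of obstruction. Feuilloley and Habib \cite{fh} then listed the graph classes that arise and showed that nearly all can be recognized in linear time. For larger patterns, Kun and Ne\v{s}et\v{r}il \cite{kn} proved that there is no complexity dichotomy unless P${}={}$NP.

Several known problems concern more than one graph. The consecutive ones problem has one clique for each row of the input, and McConnell \cite{mcc} characterized it by an auxiliary graph on ordered pairs. A symmetric matrix is Robinsonian if its level graphs have a common proper interval ordering. Such matrices can be recognized in time $O(n^2)$ \cite{pf}, and Laurent, Seminaroti and Tanigawa \cite{lst} found their obstructions. Laurent and Tanigawa \cite{lt} treated common perfect elimination orderings of the level graphs. Each of these results concerns one particular set of patterns. Ordering constraints placed on arbitrary triples were classified by Guttmann and Maucher \cite{gm}.

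We call the empty pattern $\emptyset$ and the triangle $K=\{12,13,23\}$ {\em homogeneous}. Whether they occur does not depend on the ordering. The other six patterns are {\em proper}. In a triple that spans one or two edges, exactly one vertex is adjacent to both of the others or to neither. We call it the {\em apex}.
\begin{center}
\begin{tabular}{l@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c}
position of the apex & 1 & 2 & 3\\ \hline
two edges & $\{12,13\}$ & $\{12,23\}$ & $\{13,23\}$\\
one edge & $\{23\}$ & $\{13\}$ & $\{12\}$
\end{tabular}
\end{center}
Let $A(\F)$ and $B(\F)$ be the sets of positions that $\F$ forbids in the two-edge row and the one-edge row, respectively. We say that $\F$ is {\em two-sided} if both are nonempty. Otherwise $\F$ is {\em one-sided}, and its {\em type} is $A(\F)\cup B(\F)$. We shall use two symmetries. Complementing a graph together with its patterns exchanges $A$ and $B$ and leaves the solutions unchanged. Reversing the ordering exchanges positions 1 and 3.

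\subsection*{Summary of our main results}

Theorem \ref{main} extends the theorem of \cite{hmr} to any number of graphs, with any mixture of the 196 two-sided sets and any set $P$. It also shortens the obstructing circuits to length two, which was done in \cite{hmr} for four sets and one graph. The running time is linear in the size of the adjacency matrices. (For $r=1$ and $P=\emptyset$ this time bound is already known \cite{fh}.) Proposition \ref{sharp} shows that two-sidedness cannot be dropped.

Theorems \ref{dich}, \ref{single} and \ref{matrix} classify the complexity for arbitrary collections of sets of proper patterns, for each of the 256 sets on its own, and for symmetric matrices.

The main idea is that, for two-sided sets, a set of pairs that is closed under the local constraints remains closed when transitivity is applied at one vertex. It follows that quicksort turns any solution of the 2-satisfiability relaxation into an ordering. Running quicksort on a non-transitive tournament is an idea of Ailon, Charikar and Newman \cite{acn}, who used it for approximation. The passage from a locally consistent orientation to a transitive one goes back to Ghouila-Houri \cite{gh}.

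\section{Algorithm for two-sided sets of patterns}

Let $\Phi$ be the set of triples $(x,y,z)$ that induce a pattern of $\F_i$ in $H_i$ for some $i$. The {\em constraint digraph} $\Phi^+$ has as its vertices the ordered pairs of distinct elements of $V$. Each $(x,y,z)\in\Phi$ contributes the two arcs
\[
(x,y)\rightarrow(z,y)\qquad\hbox{and}\qquad(y,z)\rightarrow(y,x).
\]
A {\em circuit} is a sequence of pairs $(x_0,x_1),(x_1,x_2),\dots,(x_k,x_0)$ with $k\ge1$. Vertices $x,y$ form an {\em invertible pair} if $(x,y)$ and $(y,x)$ lie in the same strong component of $\Phi^+$. For $r=1$ these notions come from \cite{hmr}. The main theorem there states that, for $r=1$ and $P=\emptyset$, a solution exists if and only if no strong component contains a circuit.

\begin{theorem}\label{main}
Let $\F_1,\dots,\F_r$ be two-sided. The instance has a solution if and only if
\begin{itemize}
\item[(1)] there is no invertible pair, and
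\item[(2)] the set of pairs reachable from $P$ in $\Phi^+$ contains no circuit.
\end{itemize}
In time $O(rn^2)$ one can find a solution or conclude that there is none.
\end{theorem}

The theorem will follow from the analysis of the algorithm below, which is given in Section \ref{correct}.

\medskip
\noindent{\sc Algorithm for $\SORD$ with two-sided sets}\\
{\sc Input:} Graphs $H_1,\dots,H_r$, two-sided sets $\F_1,\dots,\F_r$, and a set $P$.\\
{\sc Output:} A solution, or the answer ``no''.
\begin{enumerate}
\item If a homogeneous pattern of some $\F_i$ occurs in $H_i$, answer ``no''. Otherwise discard all homogeneous patterns.
\item If there is an invertible pair, answer ``no''. Otherwise number the strong components of $\Phi^+$ so that no arc leads to a lower number. Let $\nu(x,y)$ be the number of the component of $(x,y)$, and put $T=\{(x,y):\nu(x,y)>\nu(y,x)\}$.
\item Sort $V$ as follows. Choose a vertex $b$, put the vertices $a$ with $(a,b)\in T$ before it and the others after it, and sort both sides recursively. Call the result $L$.
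\item Let $D$ be the set of pairs reachable from $P$, including $P$ itself. If $D$ contains a circuit, answer ``no''.
\item Build the output from right to left. At each step consider the unplaced vertices $x$ for which no unplaced $y$ has $(x,y)\in D$, and place the one that is last in $L$.
\end{enumerate}

\subsection{Obstruction Characterizations}

When $P=\emptyset$, Theorem \ref{main} says that an invertible pair is the only obstruction. This applies, for example, when one ordering must be an interval ordering of $H_1$, a permutation ordering of $H_2$ and a split ordering of $H_3$. One-sided sets of type $\emptyset$ or $\{1,2,3\}$ do not distinguish between orderings. For every other type even the circuit characterization fails.

\begin{proposition}\label{sharp}
Let $\F$ be a one-sided set of proper patterns whose type is neither $\emptyset$ nor $\{1,2,3\}$. There are graphs with no common $\F$-free ordering for which no strong component of $\Phi^+$ contains a circuit.
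\end{proposition}

\begin{proof}
We may assume $B(\F)=\emptyset$. Take a Steiner triple system on $V$. For each block, take a random two-edge path on that block and leave all other vertices isolated. A fixed ordering is $\F$-free for this graph with probability at most $2/3$. For large $n$ we have $n!\,(2/3)^{n(n-1)/6}<1$, so some choice of paths admits no common ordering.

Each arc of $\Phi^+$ joins two pairs of one block, and each pair lies in only one block. Hence every strong component belongs to the constraint digraph of a single graph. That graph has an $\F$-free ordering, so the component has no circuit by \cite{hmr}. \qed
\end{proof}

\section{Arbitrary sets of patterns, and matrices}

For a collection $\Gamma$ of sets of patterns, let $\SORD(\Gamma)$ be the restriction of $\SORD$ to instances in which every $\F_i$ belongs to $\Gamma$.

\begin{theorem}\label{dich}
Let $\Gamma$ be a collection of sets of proper patterns. Then $\SORD(\Gamma)$ is NP-complete, even with $P=\emptyset$, if $\Gamma$ contains
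\begin{itemize}
\item[(a)] a one-sided set of type $\{2\}$ or $\{1,3\}$, or
\item[(b)] one-sided sets of both types $\{1\}$ and $\{3\}$, or
\item[(c)] a one-sided set of type $\{1\}$ or $\{3\}$, together with a set $\F$ that has $A(\F)=\{2\}$ or $B(\F)=\{2\}$.
\end{itemize}
In all other cases $\SORD(\Gamma)$ is solvable in polynomial time.
\end{theorem}

Adding homogeneous patterns only restricts the input graphs, so it preserves the polynomial cases. For a single set we can say exactly what it does to the hard cases. Put $\mathcal M=\{\{12,23\}\}$ and $\mathcal E=\{\{12,13\},\{13,23\}\}$. These sets have types $\{2\}$ and $\{1,3\}$.

\begin{theorem}\label{single}
Let $\F\subseteq\F_3$. If $\F$ is, up to complementing its patterns, one of
\[
\mathcal M,\qquad \mathcal M\cup\{K\},\qquad \mathcal M\cup\{\emptyset\},\qquad \mathcal E,\qquad \mathcal E\cup\{K\},
\]
then $\SORD(\{\F\})$ is NP-complete, even with $P=\emptyset$. For the other 246 sets it is polynomial. For $\mathcal M$ and $\mathcal E$ it is NP-complete already when $r=2$ and $P=\emptyset$, and also when $r=1$ and $P$ is arbitrary.
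\end{theorem}

Let $M$ be a symmetric matrix indexed by $V$. For each real $t$, its {\em level graph} at $t$ has the edges $xy$ with $M(x,y)\ge t$. An ordering is {\em $\F$-free for $M$} if it is $\F$-free for every level graph.

\begin{theorem}\label{matrix}
Deciding whether a symmetric matrix has an $\F$-free ordering is NP-complete for $\F=\{\{13\}\}$ and $\F=\{\{12,23\}\}$, even with entries in $\{0,1,2\}$. It is polynomial for every other $\F\subseteq\F_3$. For two-sided $\F$ it takes time $O(n^3)$, and an invertible pair is the only obstruction.
\end{theorem}

For instance, it is polynomial to find an interval ordering of a matrix, in which $M(x,z)\le M(y,z)$ whenever $x<y<z$. The problem becomes NP-complete for cocomparability orderings, in which $M(x,z)\le\max\{M(x,y),M(y,z)\}$.

\section{The Correctness of the Algorithms}\label{correct}

\subsection{Coherent sets of triples}

The digraph $\Phi^+$ is defined for any set $\Phi$ of triples of distinct vertices. A set $D$ of pairs is {\em closed} if no arc of $\Phi^+$ leaves it, and {\em asymmetric} if it never contains both $(x,y)$ and $(y,x)$. We regard tournaments and orderings as sets of pairs. A tournament $T$ is closed if and only if no $(x,y,z)\in\Phi$ has $(x,y),(y,z)\in T$. Thus the solutions are exactly the closed orderings that contain $P$.

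For an asymmetric set $D$ and a vertex $b$, put
\[
D_b=D\cup\{(a,c):(a,b),(b,c)\in D\}.
\]
We call $\Phi$ {\em coherent} if $D_b$ is closed for every closed asymmetric $D$ and every $b$. A set is closed for $\Phi_1\cup\Phi_2$ exactly when it is closed for both. Therefore {\em a union of coherent sets is coherent}, and we may examine one graph at a time.

\begin{lemma}\label{coherent}
Let $\F$ be a two-sided set of proper patterns and let $H$ be a graph. The set $\Phi$ of triples that induce a pattern of $\F$ in $H$ is coherent.
\end{lemma}

\begin{proof}
Let $D$ be closed and asymmetric, and let $(a,b),(b,c)\in D$ and $(a,c)\notin D$. We must show that every arc leaving $(a,c)$ ends in $D_b$. Reversing all pairs and patterns preserves the hypotheses, so it suffices to consider an arc $(a,c)\rightarrow(a,d)$, where $(d,a,c)\in\Phi$.

Suppose $(a,d)\notin D_b$. Then $d\ne b$, and neither $(a,d)$ nor $(b,d)$ is in $D$. Since $D$ is closed,
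\begin{equation}\label{allowed}
(d,a,b)\notin\Phi\qquad\hbox{and}\qquad(d,b,c)\notin\Phi .
\end{equation}
None of $(a,b,c)$, $(b,c,a)$, $(c,a,b)$ is in $\Phi$: the first would give $(c,b)\in D$, and each of the others would give $(a,c)\in D$. An apex of $\{a,b,c\}$ would take all three positions in these triples. As $\F$ is two-sided, there is no apex. By complementation we may assume that $\{a,b,c\}$ is independent.

By (\ref{allowed}), neither $(d,a,b)$ nor $(d,b,c)$ induces the same pattern as $(d,a,c)$. So $d$ is adjacent to exactly one of $b,c$ and to exactly one of $a,b$. The pattern of $(d,a,c)$ is proper, and hence $d$ is adjacent to $a$ and $c$ but not to $b$.

Now (\ref{allowed}) says that $\{12\},\{13\}\notin\F$. By two-sidedness $\{23\}\in\F$. Thus $(b,c,d)\in\Phi$, which gives $(d,c)\in D$. Finally, $(d,c,a)$ induces the same pattern as $(d,a,c)$, so it lies in $\Phi$. This gives $(a,c)\in D$, a contradiction. \qed
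\end{proof}

Let $T$ be a tournament, and let $I$ and $O$ be the sets of in-neighbours and out-neighbours of a vertex $b$. To {\em pivot at $b$} is to reverse every pair in $T\cap(O\times I)$.

\begin{lemma}\label{pivot}
If $\Phi$ is coherent, then pivoting a closed tournament gives a closed tournament.
\end{lemma}

\begin{proof}
The new tournament $T'$ is contained in the closed set $T_b=T\cup(I\times O)$. Suppose that $(x,y,z)\in\Phi$ and $(x,y),(y,z)\in T'$. Then $T_b$ also contains $(z,y)$ and $(y,x)$. Two vertices can be joined in both directions in $T_b$ only if one is in $I$ and the other in $O$, and then $T'$ joins them from $I$ to $O$. So $(x,y)\in T'$ gives $y\in O$, while $(y,z)\in T'$ gives $y\in I$. This is impossible. \qed
\end{proof}

\begin{lemma}\label{general}
Let $\Phi$ be coherent. A closed ordering containing $P$ exists if and only if conditions (1) and (2) of Theorem \ref{main} hold. In that case Steps 2--5 produce one.
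\end{lemma}

\begin{proof}
A closed ordering contains exactly one of $(x,y)$ and $(y,x)$, so there is no invertible pair. If it contains $P$, then it contains $D$, so $D$ has no circuit. Conversely, assume (1) and (2).

{\em Step 2.} This is the method of \cite{apt} for 2-satisfiability. By (1), $T$ is a tournament. If $(x,y,z)\in\Phi$ and $(x,y),(y,z)\in T$, then
\[
\nu(x,y)\le\nu(z,y)<\nu(y,z)\le\nu(y,x)<\nu(x,y),
\]
which is impossible. So $T$ is closed.

{\em Step 3.} We view sorting as a sequence of pivots. We keep an ordered partition of $V$, at first with one part, such that all pairs of the current tournament between different parts point forward. Pivoting at a vertex $b$ of a part $S$ reverses pairs only inside $S$. It allows us to replace $S$ by $S\cap I$, $\{b\}$, $S\cap O$, and it changes nothing inside these new parts. This is precisely one step of the sort. By Lemma \ref{pivot}, the final ordering $L$ is closed.

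{\em Step 5.} Apply the operation $D\mapsto D_b$ repeatedly until the transitive closure $D^*$ is reached. By (2) every set on the way is asymmetric, so by coherence $D^*$ is closed. Consider the tournament
\[
T^*=D^*\cup\{(x,y)\in L:(y,x)\notin D^*\}.
\]
Suppose that $(x,y,z)\in\Phi$ and $(x,y),(y,z)\in T^*$. These two pairs are not both in $L$, so one is in $D^*$. Then the reverse of the other is in $D^*$, a contradiction. Hence $T^*$ is closed.

Sort $T^*$ by pivots, always choosing the vertex $b$ of a part $S$ that is first in $L$. Then $S\cap I=\{a\in S:(a,b)\in D^*\}$. By transitivity no pair of $D^*$ goes from $S\cap O$ to $S\cap I$, so no pair of $D^*$ is ever reversed. We obtain a closed ordering that contains $D^*\supseteq P$.

It remains to see that Step 5 outputs this same ordering. Step 5 makes the same choices with $D^*$ as with $D$, since all successors of a placed vertex are already placed. Run it with $D^*$ on a set $S$ as above. The vertex $b$ is placed only when it is the sole candidate, that is, when exactly $(S\cap I)\cup\{b\}$ remains. No vertex of $S\cap I$ is a candidate before then. So the rule orders $S\cap O$ as it would on its own, then places $b$, and then orders $S\cap I$. By induction on $|S|$ it agrees with the sort. \qed
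\end{proof}

If Step 1 answers ``no'', then there is no solution, and $\Phi$ contains all six orderings of some set $\{x,y,z\}$. We then have $(x,y)\rightarrow(z,y)\rightarrow(z,x)\rightarrow(y,x)$ and, symmetrically, a path back, so (1) fails. Otherwise the homogeneous patterns contribute nothing to $\Phi$. In that case $\Phi$ is coherent by Lemma \ref{coherent}, and Lemma \ref{general} proves the characterization in Theorem \ref{main}.

\subsection{The running time}

Steps 3 and 5, and the test for a circuit, take time $O(n^2)$. Steps 2 and 4 need only the reachability relation of $\Phi^+$. We show how to represent it with $O(rn^2)$ arcs.

Write $[a,b]$ for the set of two proper patterns with $A=\{a\}$ and $B=\{b\}$. The proper patterns of a two-sided set are a union of at most nine such sets, which we treat separately. Up to the two symmetries, we need only consider $[1,3]$, $[2,2]$, $[1,2]$ and $[3,3]$. A graph $H$ with an ordering avoiding one of these is, respectively, a split, permutation, interval or threshold graph \cite{dama,fh}. In time $O(n^2)$ we can recognize these classes, construct their usual models, and compute the clique and independence numbers \cite{bl,gol,ms}. We answer ``no'' if some graph is not in the required class. Otherwise we can carry out Step 1 within the time bound.

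Fix $H$, one of the four sets, and a vertex $y$. Let $R_y$ be the digraph on $V\setminus\{y\}$ with an arc $x\rightarrow z$ whenever $(x,y,z)$ is forbidden. The constraint digraph is the union, over all $y$, of a copy of $R_y$ on the pairs $(\cdot,y)$ and a reversed copy on the pairs $(y,\cdot)$. So it suffices to build, in time $O(n)$, a digraph with the same reachability on $V\setminus\{y\}$ as $R_y$. Auxiliary vertices are allowed. Let $N$ and $\overline N$ be the sets of neighbours and non-neighbours of $y$.

\smallskip
{\bf Case $[1,3]$.} The arcs form the set $N\times\overline N$. We route them through one auxiliary vertex.

\smallskip
{\bf Case $[2,2]$.} Here $R_y$ is symmetric. Its components are those of $H[\overline N]$ and those of the complement of $H[N]$. A permutation model consists of two orderings that disagree exactly on the edges. To find the components of an induced subgraph, restrict both orderings to it and cut wherever their initial segments coincide as sets. This takes one scan. For the complement, reverse one ordering first. We replace each component by a directed cycle.

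\smallskip
{\bf Case $[1,2]$.} Here $x\rightarrow z$ exactly when $z\in\overline N$ and $xz\in E(H)$. We replace each component of $H[\overline N]$ by a directed cycle. In an interval model these components cover disjoint segments that miss the interval of $y$. Let $C_1,C_2,\dots$ be those to the left of $y$, in order of increasing distance from $y$. Among them, a vertex $x\in N$ has neighbours exactly in $C_1,\dots,C_j$, where $j$ depends on the left endpoint of $x$. We add auxiliary vertices $c_i$, with arcs from $c_i$ to $c_{i-1}$ and to a vertex of $C_i$, and we add $x\rightarrow c_j$ if $j\ge1$. The right side is treated in the same way. All this is done by scanning the sorted endpoints.

\smallskip
{\bf Case $[3,3]$.} A vertex of $\overline N$ points to its neighbours in $N$, and a vertex of $N$ points to its non-neighbours in $\overline N$. A threshold model gives weights such that $xz$ is an edge exactly when $w(x)+w(z)>0$. In the order of weights, each out-neighbourhood is therefore a final segment of $N$ or an initial segment of $\overline N$. The ends of these segments vary monotonically with the weight, so one scan finds them all. Two auxiliary paths, as in the previous case, represent the arcs.

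\smallskip
This completes the proof of Theorem \ref{main}. \qed

\subsection{The remaining polynomial cases}

A {\em lower constraint} on $v$ requires $v$ to follow at least one vertex of a given set. An {\em upper constraint} on $v$ requires $v$ not to be last in a given triple $\{v,u,w\}$. The pairs of $P$ and the patterns with the apex first give lower constraints. The patterns with the apex last give upper constraints.

\begin{lemma}\label{dp}
$\SORD$ with the sets $[1,3]$ and $[3,3]$ is polynomial, even when arbitrary lower constraints are added to the input.
\end{lemma}

\begin{proof}
Call a set $Y$ {\em safe} for $v$ if it contains $v$ but does not contain the triple of any upper constraint on $v$. We construct a family $\C$ of polynomially many sets, including $\emptyset$ and $V$, with the following property: for every solution and every $v$, some initial segment of the solution belongs to $\C$ and is safe for $v$. Initial segments are nested. So it is enough to do this for the upper constraints of each graph $H$ separately, and to take the union of the families.

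Suppose $H$ carries $[1,3]$. In a solution, a vertex with an earlier neighbour is adjacent to all later vertices. So if $Y$ is the longest independent initial segment, then $V\setminus Y$ is a clique. The set $Y$ is safe for each of its vertices, and $V$ is safe for every other vertex. We put in $\C$ all independent sets whose complement is a clique. Any two such sets satisfy $|Y\setminus Y'|\le1$, so all can be listed from one split partition.

Suppose $H$ carries $[3,3]$, so that no apex is last in its triple. The initial segment ending at $v$ is safe for $v$. Let $Y$ be the longest initial segment that is safe for $v$. Assume $Y\ne V$, and let $u$ be the next vertex. Then $v$ is the apex of $\{v,u,w\}$ for some $w\in Y$. By complementation assume that $uw$ is the only edge of this triple. We claim that
\[
V\setminus Y=(N(u)\cup N(w))\setminus(N(v)\cup\{w\}).
\]
This is correct for $u$, $v$ and $w$. A vertex $z$ after $u$ has a neighbour $t\in\{u,w\}$, since it is not the apex of $\{u,w,z\}$. It is not adjacent to $v$, since it is not the apex of $\{v,t,z\}$. Conversely, let $y\in Y\setminus\{v,w\}$ be nonadjacent to $v$. Then $y$ is not adjacent to $w$, since $Y$ is safe. It is not adjacent to $u$ either, since $u$ is not the apex of $\{y,w,u\}$. This proves the claim. Thus $Y$ is determined by $(v,u,w)$, and we put these $O(n^3)$ sets in $\C$.

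Form a digraph on $\C$. It has an arc from $X$ to $Y$ when $X\subsetneq Y$, the set $Y$ is safe for every vertex of $Y\setminus X$, and these vertices can be listed after $X$ so that their lower constraints hold. The last condition is tested greedily, because listing an available vertex never makes another one unavailable.

A path from $\emptyset$ to $V$ yields a solution by concatenating the lists. Conversely, the initial segments of a solution that lie in $\C$ form such a path, since the shortest one containing $v$ is safe for $v$. \qed
\end{proof}

\noindent{\em Proof of the polynomial part of Theorem \ref{dich}.}
One-sided sets of type $\emptyset$ or $\{1,2,3\}$ are checked without reference to an ordering. Those of type $\{1,2\}$ or $\{2,3\}$ force the relevant apex to be last or first, and we express this by adding pairs to $P$. If $\Gamma$ has no other one-sided sets, we use Theorem \ref{main}.

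Otherwise, as (a) and (b) fail, we may assume by reversal that all other one-sided sets have type $\{1\}$. These give lower constraints. Consider a two-sided member of $\Gamma$. As (c) fails, neither $A$ nor $B$ equals $\{2\}$. If $2\in A$, then $|A|\ge2$, so the restriction imposed by $A$ can be checked directly or recorded in $P$. We may then delete 2 from $A$. We do the same with $B$. What remains is a union of sets $[a,b]$ with $a,b\in\{1,3\}$. The set $[1,1]$ gives only lower constraints, and $[3,1]$ becomes $[1,3]$ in the complement. So Lemma \ref{dp} applies. \qed

\begin{lemma}\label{umbrella}
Every $\mathcal E$-free ordering of a connected graph also avoids $\{13\}$. If such orderings exist, they are exactly the linear extensions of one ordered partition $\sigma$ and of its reverse. The partition $\sigma$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Induced paths are monotone in an $\mathcal E$-free ordering. Let $x<y<z$ with $xz$ an edge, and take an induced path $x=p_0<\dots<p_k=y$. Any two later neighbours of a vertex are adjacent, so by induction $z$ is adjacent to every $p_i$. Hence $yz$ is an edge, and by symmetry so is $xy$.

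Thus the $\mathcal E$-free orderings are exactly the proper interval orderings. For a connected proper interval graph these are unique up to reversal and up to permuting vertices with equal closed neighbourhoods, which are consecutive. Moreover, one can be found in linear time \cite{dhh}. \qed
\end{proof}

\noindent{\em Proof of the polynomial part of Theorem \ref{single}.}
By Theorem \ref{dich} and complementation, we may assume that the proper patterns of $\F$ form $\mathcal M$ or $\mathcal E$. If $\F$ contains both homogeneous patterns, then Ramsey's theorem leaves no solution for $n\ge6$. The only other case is $\mathcal E\cup\{\emptyset\}$. A graph with no independent triple is either connected or a disjoint union of two cliques. A graph of the second kind imposes no restriction. For one of the first kind we may add $\{13\}$ to $\F$ by Lemma \ref{umbrella}. Now Theorem \ref{main} applies. \qed

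\medskip
\noindent{\em Proof of the polynomial part of Theorem \ref{matrix}.}
Let $G_1\supset\dots\supset G_m$ be the distinct level graphs, so $m=O(n^2)$. Since $G_1$ is complete and $G_m$ has no edges, we may assume that all patterns are proper. For two-sided $\F$, membership of a triple in $\Phi$ depends on three entries of $M$. So we can build $\Phi^+$ and run Steps 2 and 3 in time $O(n^3)$. By Theorem \ref{single}, and after replacing $M$ by $-M$ if necessary, only $\F=\mathcal E$ remains.

We solve the following task recursively. Given a component $C$ of $G_j$ and an ordered partition $\pi$ of $C$, find a linear extension of $\pi$ that is $\mathcal E$-free for $G_j[C],\dots,G_m[C]$. We start with $j=1$ and the one-part partition of $V$.

Take $\sigma$ for $G_j[C]$ from Lemma \ref{umbrella}, and fail if it does not exist. We never need to try both $\sigma$ and its reverse. If $\pi$ has one part, the two choices are symmetric. If $\sigma$ has one part, they coincide. Otherwise some two vertices are separated by both partitions, so at most one choice is compatible with $\pi$. We fail if neither is compatible.

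Replace $\pi$ by its common refinement with the chosen partition. If $j=m$, return any extension. Otherwise solve the task for each component of $G_{j+1}[C]$, with the restriction of $\pi$. Every remaining forbidden triple lies within one of these components. They are disjoint, so their orderings can be merged inside each part of $\pi$. There are at most $mn$ calls in all. \qed

\section{NP-complete cases}

All our problems are in NP. We reduce from 3-SAT and from {\sc Betweenness} \cite{opa}. The latter asks for an ordering in which, for each given triple $(u,v,w)$ of distinct elements, $v$ lies between $u$ and $w$. This holds exactly when $v$ is neither first nor last in the triple, and also exactly when neither $u$ nor $w$ is in the middle.

\medskip
\noindent{\em Proof of the hardness in Theorem \ref{dich}.}
A two-edge path with isolated vertices added, or the complement of this graph, lets a one-sided set of type $\tau$ exclude any chosen vertex from the positions $\tau$ in any chosen triple. In cases (a) and (b) this expresses {\sc Betweenness}.

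In case (c) we may assume that the type is $\{1\}$, so we can require a vertex not to be first in a triple. We can also require any set $C$ to be consecutive. If $B(\F)=\{2\}$, we use the graph whose edges form a clique on $C$. If $A(\F)=\{2\}$, we use its complement.

Take a 3-SAT formula with variables $x_1,\dots,x_k$. Create one vertex for each of the $2k$ literals and three vertices for each clause. Let $C_0$ be the set of all clause vertices, and let $C_i=C_{i-1}\cup\{x_i,\bar x_i\}$. Require $C_0$ and all sets $C_{i-1}\cup\{x_i\}$ and $C_{i-1}\cup\{\bar x_i\}$ to be consecutive. By induction, this says exactly that $x_i$ and $\bar x_i$ are next to the block $C_{i-1}$, on opposite sides of it. Call a literal true if it precedes $C_0$.

For a clause with literals $\ell_0,\ell_1,\ell_2$ and vertices $v_0,v_1,v_2$, require that $v_j$ is not first in $\{v_j,v_{j+1},\ell_j\}$, with indices modulo 3. The earliest of the three vertices $v_j$ then forces its literal to be true. Conversely, if $\ell_j$ is true, then $v_j<v_{j-1}<v_{j-2}$ meets all three requirements. So a solution exists if and only if the formula is satisfiable. \qed

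\medskip
\noindent{\em Proof of the hardness in Theorems \ref{single} and \ref{matrix}.}
The graphs just used for $\mathcal M$ and $\mathcal E$ have no triangles. This settles $\mathcal M\cup\{K\}$ and $\mathcal E\cup\{K\}$ as well. Four reductions from {\sc Betweenness} remain.

\smallskip
{\bf The set $\mathcal M\cup\{\emptyset\}$.} After complementing, we must avoid $\{13\}$ in triangle-free graphs. Let $C_0$ be the set of elements, where we may assume $|C_0|\ge4$. For the $i$th triple $(u,v,w)$ add vertices $a_i,b_i$, and put $C_i=C_{i-1}\cup\{a_i,b_i\}$. The edges of $H_i$ are $a_iu$, $b_iw$, and all edges between $\{u,v,w\}$ and $C_{i-1}\setminus\{u,v,w\}$. This graph is bipartite.

In a solution, each component of $H_i-N[x]$ lies on one side of $x$. Suppose $a_i<b_i$. Taking $x=a_i$ and $x=b_i$ gives $a_i<v<b_i$. Taking $x=v$ then gives $u<v<w$. The case $b_i<a_i$ is symmetric. Conversely, given a betweenness ordering of $C_0$, put $a_i$ and $b_i$ at the two ends of $C_{i-1}$ for $i=1,2,\dots$, with $a_i$ first exactly when $u<w$. Then every vertex between the ends of an edge of $H_i$ is adjacent to one of them.

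\smallskip
{\bf Two graphs, and matrices, for $\mathcal M$.} Replace each element $u$ by a sufficiently large class $V_u$. Let $H_1$ be complete multipartite with these classes. Its $\mathcal M$-free orderings are those in which every class is consecutive. For each requirement that $u$ is not in the middle of $\{u,v,w\}$, put in $H_2$ a two-edge path on unused vertices of $V_v,V_u,V_w$, in this order. A solution exists exactly when the {\sc Betweenness} instance is satisfiable.

Since $H_2\subseteq H_1$, these two graphs are the nontrivial level graphs of the sum $M$ of their adjacency matrices. The matrix $2-M$ deals with $\{\{13\}\}$. This completes the proof of Theorem \ref{matrix}.

\smallskip
{\bf One graph with a set $P$.} The elements become isolated vertices. To say that $v$ is not first in $\{v,x,y\}$, add a new path $abcd$ and require $x<a$, $y<d$, $b<v$ and $c<v$. For both $\mathcal M$ and $\mathcal E$ we have $a<b$ if and only if $c<d$. So either $x<a<b<v$ or $y<d<c<v$.

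Conversely, suppose by symmetry that $x<v$. Put $d$ after all the elements. Insert the other three vertices directly after $x$, in the order $a,c,b$ for $\mathcal M$ and $a,b,c$ for $\mathcal E$. This meets the requirements. With the four requirements reversed, the same path says that $v$ is not last. So we can express {\sc Betweenness}.

\smallskip
{\bf Two graphs for $\mathcal E$.} Let $H_1$ be the graph of the previous reduction. Each of its path vertices occurs in exactly one pair of $P$. For each element $v$ add new vertices $s_v,t_v$. Let $H_2$ have one clique on $v$, $s_v$ and the vertices required to precede $v$, and another on $v$, $t_v$ and the vertices required to follow $v$. Apart from $v$ itself, these two cliques must lie on opposite sides of $v$.

Add one more vertex $o$. In $H_1$, make $o$ and all the $s_v$ a clique, and make $o$ and all the $t_v$ a clique. Up to reversal, a solution has $s_v<o<t_v$ for all $v$, and so it respects $P$. Conversely, a solution of the previous instance extends by putting all the $s_v$ first, $o$ next, and all the $t_v$ last. \qed

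\section{Remarks and conclusions}

Lemma \ref{general} makes no reference to graphs, and it applies to some digraph patterns too. Let $M$ be a square matrix, not necessarily symmetric. Forbid $(x,y,z)$ when $M(x,z)>M(x,y)$ or $M(z,x)>M(y,x)$. For adjacency matrices this describes the adjusted interval digraphs of \cite{fhhr}.

This set of triples is coherent. Indeed, take $a,b,c$ as in the proof of Lemma \ref{coherent}. No rotation of $(a,b,c)$ is forbidden, so
\[
M(a,c)\le M(a,b)\le M(c,b)\le M(c,a)\le M(b,a)\le M(b,c)\le M(a,c),
\]
and the six entries are equal. Let $d$ be a fourth vertex. If $(a,c,d)$ is forbidden, then so is $(a,b,d)$, and hence $(d,c)\in D_b$. If $(d,a,c)$ is forbidden, then so is $(d,a,b)$ or $(d,b,c)$, and hence $(a,d)\in D_b$. Thus any number of such matrices may be added to the input in Theorem \ref{main}. The characterization is unchanged, and the extra time is $O(n^3)$ for each matrix.

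It was asked in \cite{hmr} whether every set of three-vertex digraph patterns gives a polynomial problem. Unless P${}={}$NP the answer is no: in Theorem \ref{matrix}, encode each entry $0$, $1$ or $2$ by that many arcs between the two vertices. A negative answer can also be derived from the hardness of partitioning a digraph into two acyclic sets \cite{bfjkm}.

We leave two questions open. One is a full classification of the sets of three-vertex digraph patterns. The other is the extension of Theorem \ref{dich} to collections of several sets that include homogeneous patterns.

\end{document}
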